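\documentclass[10pt,conference]{IEEEtran}
\usepackage{times}
\usepackage{amsmath}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{definition}{Definition}

\newcommand{\BF}{\mathbb{F}}
\newcommand{\SP}{{\cal P}}
\newcommand{\SA}{{\cal S}}
\newcommand{\SZ}{{\cal Z}}
\newcommand{\pt}[1]{\langle #1\rangle}
\newcommand{\hs}{h^{*}}
\newcommand{\hc}{h^{\circ}}
\newcommand{\xs}{x^{*}}

\begin{document}

\title{\huge The Optimal Field Size of Double-Fault Tolerant Functional
Regenerating Codes with Uncoded Repair}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A distributed storage system that uses {\em functional minimum storage
regenerating (FMSR)} codes repairs a failed node by reading one chunk from each
surviving node, which minimizes both network traffic and disk reads. Such codes
are known to exist over large finite fields. For $n$ nodes and double-fault
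tolerance, the best known bound on the field size $q$ is cubic in $n$. In this
paper, we construct double-fault tolerant FMSR codes whenever $q\ge n-1$. The
construction is deterministic, has closed-form coefficients, and needs no
decodability checks. We prove that it is exactly optimal among linear codes for
every $q\ge125$, and within one node of optimal among all codes for every $q$.
Thus GF($2^8$) supports 257 nodes and no more, whereas earlier bounds guarantee
seven. For $r$-fault tolerance, we reduce the sufficient field size to
$n^{O(r)}$, and for fixed $r$ we lower the exponent of $n$ from $r^2-1$ to $2r$.
\end{abstract}

\section{Introduction}
\label{sec:introduction}

Distributed storage systems protect files against node failures by storing them
with redundancy. A {\em maximum distance separable (MDS)} code does so at the
least storage cost: a file is spread over $n$ nodes, each holding a $1/k$
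fraction of its size, and any $k$ nodes can restore it. The system then
tolerates $r=n-k$ failures.

Lost redundancy has to be rebuilt. {\em Regenerating codes} \cite{dimakis10}
minimize the traffic of this repair, but in general the surviving nodes must
read all their data and encode it. {\em Functional minimum storage regenerating
(FMSR)} codes, introduced in the NCCloud system \cite{Hu12}, avoid this cost
through {\em uncoded} repair. Each node stores $r$ chunks, each surviving node
sends one of them unchanged, and the new node stores $r$ linear combinations of
what it receives. The stored code changes in every round of repair, so the
difficulty is to keep it MDS forever.

Hu, Lee, and Shum \cite{HLS13} prove that this is possible for $k=n-2$. Their
main theorem states that a round of repair with random coefficients succeeds
with probability tending to one as the field size $q$ grows. Recent work
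\cite{GS26a,GS26b,GH26} covers all $n$ and $k$ and gives explicit bounds on $q$.
However, these bounds are far above the field sizes used in practice. For
$k=n-2$ the best one is $q>\binom{2n-2}{3}$ \cite{GH26}, which over GF($2^8$)
allows only $n\le7$. The coefficients are also found by a search in every round.
This leaves the question of {\em how large a field uncoded repair really needs}.

In this paper, we answer this question for double-fault tolerance and improve
the known answer for higher fault tolerance. We make three contributions.
\begin{itemize}
\item
We construct $(n,n-2)$-FMSR codes over every field with $q\ge n-1$
(Theorem~\ref{thm:construction}). Each round of repair computes its chunk
selection and coefficients in $O(q)$ field operations, and never fails.
\item
We prove that for every $q\ge125$, a linear $(n,n-2)$-FMSR code exists {\em if
and only if} $n\le q+1$ (Theorem~\ref{thm:converse}). For every $q$, even
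nonlinear codes have $n\le q+2$.
\item
We prove that $(n,n-r)$-FMSR codes exist whenever $q>n^{2r}(r+1)^{10r}$
(Theorem~\ref{thm:general}).
\end{itemize}
We do not determine the optimal field size for $r\ge3$.

Section~\ref{sec:related} discusses earlier work, and Section~\ref{sec:model}
sets up the model. Section~\ref{sec:existence} proves existence for general
$r$. Section~\ref{sec:deterministic} gives the construction for $r=2$, and
Section~\ref{sec:optimality} shows its optimality.
Section~\ref{sec:evaluation} compares the bounds, and
Section~\ref{sec:conclusions} lists open problems.

\section{Background and Related Work}
\label{sec:related}

Dimakis et al.\ \cite{dimakis10} derive the tradeoff between storage and repair
bandwidth. Wu \cite{Wu10} shows that, when surviving nodes may encode, a fixed
field attains it for any number of functional repairs. His proof maintains a
finite family of rank conditions, an idea that we use in
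Section~\ref{sec:existence}. Under {\em exact} repair, minimum disk reads at
high rate require exponentially many chunks per node \cite{BVK22}. Exact repair
with two parity nodes and two chunks per node is studied in \cite{ZLH25,HW26}.
The description of the nodes by subspaces of the parity-check space, which we
also use, is standard in that line of work.

Functional uncoded repair, also called {\em help-by-transfer}, is analyzed for
$k=2$ in \cite{Shum12} and for $k=n-2$ in \cite{HLS13}, and is extended to two
simultaneous failures with $r=3$ in \cite{HLSZ18}. Hollmann \cite{Hollmann25}
constructs codes over small fields for $k=n-1$.

The closest results are three recent papers. All of them treat more general
parameters than we do, and we state their bounds for our setting. Gao and Shum
prove existence for all $n$ and $k$, first for
$q>\binom{nr}{kr}-\binom{(n-1)r}{kr}$ \cite{GS26a} and then for
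\begin{equation}
\label{eq:gs}
q\ge r!\,(r+1)^{n-1}
\end{equation}
in \cite{GS26b}. Gao and Hou \cite{GH26} obtain
\begin{equation}
\label{eq:gh}
q>\binom{nr-2}{r^2-1}.
\end{equation}
Section~\ref{sec:existence} uses the chunk selection rule of Gao and Shum and
their method of tracing sets of chunks backward in time. The new part there is a
way of tracing that visits only $n^{O(r)}$ sets.

Our converse uses the product argument behind Segre's lemma of tangents
\cite{Segre55}. Ball and Csajb\'ok \cite{BC17} combine that lemma with curves of
low degree to control lines that contain three points of a set, and one step of
our proof follows their approach.

\section{System Model for FMSR Codes}
\label{sec:model}

\subsection{Basics of FMSR Codes}

Let $k\ge1$ and $r=n-k\ge2$. A file consists of $kr$ chunks, each of which we
treat as one symbol of $\BF_q$. Node $i$ stores $r$ linear combinations
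$P_{i,1},\ldots,P_{i,r}$ of them. A collection of stored chunks is {\em
decodable} if it determines the file. The {\em MDS property} says that the
chunks of any $k$ nodes are decodable.

In each round, one node $l$ fails. Every survivor $i$ reads one chunk
$P_{i,f(i)}$, and the new node $l$ stores
\begin{equation}
\label{eq:repair}
P'_{l,j}=\sum_{i\ne l}\gamma_{i,j}P_{i,f(i)},\qquad j=1,\ldots,r.
\end{equation}
Downloading $n-1$ chunks meets the lower bound of \cite{dimakis10}.

\begin{definition}
{\em $(n,k)$-FMSR codes.} An $(n,k)$-FMSR code over $\BF_q$ is an initial
encoding together with a rule that chooses $f$ and the $\gamma_{i,j}$ from the
failures seen so far. The MDS property must hold initially and after every
round, for every sequence of failures. $\hfill\Box$
\end{definition}

\subsection{Formulation of Repair under Double-Fault Tolerance}

Let $k=n-2$. The stored chunks are then described by a $4\times2n$ parity-check
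matrix, in which each chunk has a {\em column} in $\BF_q^4$. The MDS property
holds if and only if the four columns of any two nodes are independent.
Rescaling a chunk only rescales its column, and we do so freely.

Write $\pt{t}=(1,t)^T$ for $t\in\BF_q$ and $\pt{\infty}=(0,1)^T$. Every nonzero
vector of $\BF_q^2$ is a multiple of exactly one $\pt{t}$, so it defines a point
$t$ of the projective line $\BF_q\cup\{\infty\}$.

\begin{definition}
{\em Repair graph.} Assume the MDS property. For a node $l$, let
$\varphi_l:\BF_q^4\to\BF_q^2$ be a linear map whose kernel is spanned by the
columns of $l$. The {\em repair graph} $G_l$ has vertex set
$\BF_q\cup\{\infty\}$. It has one edge for each node $i\ne l$, joining the
images of the two columns of $i$ under $\varphi_l$. $\hfill\Box$
\end{definition}

By the MDS property $G_l$ has no loops, though it may have parallel edges.
Another choice of $\varphi_l$ relabels the vertices by a projective
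transformation. A vertex is a {\em hub} if at most one edge avoids it.

Suppose that $l$ fails. Let $u_i$ and $v_i$ be the images under $\varphi_l$ of
the columns of the unread and the read chunk of survivor $i$. A chunk selection
is thus an orientation of $G_l$, with {\em tails} $u_i$ and {\em heads} $v_i$.
We call it {\em admissible} if the tails are distinct points. It is convenient
to write (\ref{eq:repair}) as
\begin{equation}
\label{eq:newchecks}
\eta_1P'_{l,1}+\eta_2P'_{l,2}+\sum_{i\ne l}\gamma_iP_{i,f(i)}=0,
\end{equation}
where $\gamma_i\in\BF_q^2$ and $\eta_1,\eta_2$ is a basis of $\BF_q^2$. Applying
$\varphi_l$ to the old parity checks gives two checks on the survivors, and
(\ref{eq:newchecks}) gives two more. So the columns after the repair are
\begin{equation}
\label{eq:columns}
\begin{array}{ll}
(u_i,0),\ (v_i,\gamma_i)&\textrm{for a survivor } i,\\
(0,\eta_1),\ (0,\eta_2)&\textrm{for the new node.}
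\end{array}
\end{equation}

\begin{lemma}
\label{lem:graph}
The repair preserves the MDS property if and only if the orientation is
admissible and the $\gamma_i$ are pairwise independent. In that case $G_l$ is
unchanged. Also, for $m\ne l$, the new graph $G_m$ has a hub on the edges of all
nodes $i\ne l,m$, and the edge of $l$ contains this hub only if $\gamma_m$ is a
multiple of $\eta_1$ or $\eta_2$.
\end{lemma}

\begin{IEEEproof}
Up to sign, the columns of survivors $i,j$ have determinant
$\det(u_i,u_j)\det(\gamma_i,\gamma_j)$. Those of $i$ and $l$ have determinant
$\det(u_i,v_i)\det(\eta_1,\eta_2)\ne0$. This proves the first claim. Projection
on the first two coordinates shows that $G_l$ is unchanged. The map $\varphi_m$
kills $(u_m,0)$, so it sends all $(u_i,0)$ with $i\ne m$ to the point defined by
$\varphi_m(v_m,0)=-\varphi_m(0,\gamma_m)$. Finally, $\varphi_m$ is injective on
the span of the columns of $l$.
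\end{IEEEproof}

\section{Existence}
\label{sec:existence}

We first treat an arbitrary $r\ge2$. We keep the nodes in an ordered list, and
the chunk indices $1,\ldots,r$ in another. Suppose that the node at position
$\pi$ fails, and let $\bar\pi=\min(\pi,r)$. Every survivor sends the chunk whose
index is at position $\bar\pi$. The repaired node and this index then move to
the front of their lists. This is the recency rule of \cite{GS26b}.

We view the chunks as an $n\times r$ array whose rows and columns follow the two
lists. (In this section, a column means a column of this array.) A {\em pattern}
is a set $E$ of $r^2$ cells. It is {\em correctable} if the $kr$ chunks outside
$E$ are decodable. The MDS property says that every pattern of $r$ full rows is
correctable.

\begin{definition}
{\em Predecessors.} Suppose that $E$ misses $e$ cells of row~1. A {\em
$\pi$-predecessor} of $E$ is obtained as follows. Remove from $E$ any $e$ of its
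cells that lie in column~1 but not in row~1, and fill row~1. Then move row~1 to
position $\pi$ and column~1 to position $\bar\pi$. $\hfill\Box$
\end{definition}

We need two lemmas. Lemma~\ref{lem:pred} passes correctability through one round
of repair. Lemma~\ref{lem:family} gives a small family of patterns that is
closed under taking predecessors.

\begin{lemma}
\label{lem:pred}
Suppose that the node at position $\pi$ fails while a $\pi$-predecessor $E'$ of
$E$ is correctable. After the repair, the determinant of the chunks outside $E$
is a nonzero polynomial in the $\gamma_{i,j}$. It has degree at most one in each
variable and total degree at most $r$.
\end{lemma}

\begin{IEEEproof}
Exactly $e$ new chunks lie outside $E$. Choose the coefficients so that these
are copies of the $e$ downloaded chunks in the removed cells. The chunks outside
$E$ then equal the old chunks outside $E'$, so the determinant is nonzero for
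this choice. The degree bounds hold because each new chunk is linear in its own
coefficients.
\end{IEEEproof}

\begin{lemma}
\label{lem:family}
There is a family $\SP$ of at most $n^{2r}(r+1)^{10r}$ patterns that contains
every pattern of $r$ full rows, and contains a $\pi$-predecessor of each of its
members for every $\pi$.
\end{lemma}

\begin{IEEEproof}
We define a process that starts from any $r$ full rows and takes a
$\pi$-predecessor for any given $\pi$ in each step. We let $\SP$ be the set of
all patterns that it can reach.

\textbf{Part I: The process.} Call a row {\em young} if its position is at most
$r$, and {\em old} otherwise. Each row has a label in $\{1,\ldots,r,\infty\}$.
Exactly $r$ rows, the {\em keepers}, have finite labels. Young keepers have
label $r$. If there are $a$ old keepers, they have labels $1,\ldots,a$.

For $i\le r$, we call row $i$ the {\em partner} of column $i$, and we say that
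the column is {\em tied} if its partner is a keeper. The {\em hook} of column
$i$ consists of the cells $(i,j)$ with $j\ge i$ and the cells $(i',i)$ with
$i'>i$. Its {\em surplus} $s_i$ is the number of cells of $E$ in the hook, minus
$r-i+1$. We maintain two invariants.
\begin{enumerate}
\item[(a)]
A tied column has a cell of $E$ in every keeper, and its surplus is the number
of keepers behind its partner.
\item[(b)]
An untied column $i$ has $0\le s_i<a$, and has a cell of $E$ in each of the
keepers labelled $1,\ldots,s_i$.
\end{enumerate}
At the start, the keepers are the full rows, and (a) is clear. For an untied
column $i$, the surplus is the number of non-keepers ahead of row $i$. There are
$a$ young non-keepers and row $i$ is one of them, so (b) holds.

In a step, we say that column~1 {\em fires}. Its {\em threshold} $\kappa$ is $r$
if it is tied and $s_1$ otherwise. Outside row~1, it retains exactly its cells
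in the rows of label at most $\kappa$. By the invariants, it has a cell in each
such row, and there are $s_1$ of them. Its hook has $r+s_1$ cells, of which
$r-e$ are in row~1. So exactly $e$ cells are removed, as a predecessor requires.
We then fill row~1 and move the row and the column.

Labels travel with their rows, with one exception. If $\pi>r$, let $\rho$ be the
row that moves from position $r+1$ to position $r$. If $\rho$ is a keeper, it
exchanges labels with the filled row. If it is not, and the filled row is a
keeper, then the filled row gets label $a+1$.

\textbf{Part II: The invariants are preserved.} The cells required by (a) and
(b) remain present. Indeed, the filled row is full, and $\rho$ becomes a young
keeper only if it was a keeper before. It remains to check the surpluses.

The columns that do not fire keep their partners. For those behind position
$\bar\pi$, nothing changes. Each of the others moves forward by one, so
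$r-i+1$ rises by one. Its hook gains a cell in the filled row. It also gains the
cell of the fired column in its partner if that cell is retained, which happens
exactly when both columns are tied. So its surplus rises by one if both are
tied, and is otherwise unchanged. The number of keepers behind its partner rises
by one exactly when the fired column was tied. This agrees with (a) and (b).

The new surplus of the fired column is the number of retained cells in rows
whose new position is at least $\bar\pi$.

{\em Case 1}: The column was untied. Its retained cells were in old rows, so its
surplus is still $s_1$. Its new partner has label $\infty$, so (b) holds.

{\em Case 2}: It was tied and $\pi\le r$. It stays tied, and its surplus is the
number of keepers behind its partner.

{\em Case 3}: It was tied and $\pi>r$. Its surplus is now $a$. If $\rho$ was a
keeper, the column stays tied with $a$ keepers behind its partner. Otherwise it
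becomes untied, and there are now $a+1$ old keepers.

\textbf{Part III: Counting.} Regard the start as a firing of all columns with
threshold $r$. A cell belongs to $E$ if and only if its row was filled at or
after the last firing of its column, or the label of the row at that firing was
at most the threshold.

Record the order of the last firings and their thresholds, in at most
$r!\,(r+1)^r$ ways. After the step in which a row was last filled (or after the
start), its label changes at most once, namely when it becomes young. Hence an
old row is determined by its label and by the place of its last filling in the
firing order, in at most $(r+1)^2$ ways. A young row needs a second label and a
second place, giving $(r+1)^4$ ways.

An old non-keeper is empty unless it was filled at or after the last firing of
some column. That filling was a step with $\pi>r$. Every such step fires a given
column or moves it forward, and a column moves back only by firing. So after $r$
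more such steps, every column has fired. Thus at most $r$ old non-keepers are
nonempty, and at most $2r$ old rows are nonempty in all. Their positions can be
listed in at most $n^{2r}$ ways. Therefore
\[
|\SP|\le r!\,(r+1)^r\,(r+1)^{4r}\,(r+1)^{4r}\,n^{2r},
\]
which proves the lemma.
\end{IEEEproof}

\begin{theorem}
\label{thm:general}
Let $N=n^{2r}(r+1)^{10r}$. An $(n,n-r)$-FMSR code exists over every field of
size $q>N$. In each round, uniformly random coefficients keep all patterns of
$\SP$ correctable with probability at least $1-rN/q$.
\end{theorem}

\begin{IEEEproof}
We keep all patterns of $\SP$ correctable, which implies the MDS property. Since
$q\ge nr$, we can start with a Reed-Solomon code on $nr$ chunks, for which every
pattern is correctable. In any round, Lemmas~\ref{lem:pred} and~\ref{lem:family}
show that the determinants of all patterns of $\SP$ are nonzero polynomials.
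Their product has degree at most $N<q$ in each variable, so it is nonzero for
some coefficients in $\BF_q$. Its total degree is at most $rN$, so the
probability bound follows from the Schwartz-Zippel lemma.
\end{IEEEproof}

\section{Deterministic FMSR Codes}
\label{sec:deterministic}

For $k=n-2$, we can replace the union bound by algebraic structure. The idea is
to keep all but a few columns on a conic and a line, and to move the exceptional
ones back in each round.

It suffices to treat $n=q+1$. For smaller $n$, we add $q+1-n$ fictitious nodes
that store zeros and never fail. Deleting their columns leaves the parity-check
matrix of an MDS code on the real nodes, and they contribute nothing to
(\ref{eq:newchecks}).

\begin{definition}
{\em Ready codes.} The stored code is {\em ready} if it has the MDS property and
every repair graph has a hub and an admissible orientation. $\hfill\Box$
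\end{definition}

For $s,t\in\BF_q\cup\{\infty\}$, let $[s,t]$ be the $2\times2$ matrix
$\pt{s}\pt{t}^T$. We identify such matrices with vectors in $\BF_q^4$.

\textbf{Storing a file.} Give node $t\in\BF_q$ the columns $[t,\infty]$ and
$[t,t]$, and give node $\infty$ the columns $[\infty,\infty]$ and $[\infty,0]$.
The columns of node $m$ span $\{\pt{m}v^T:v\in\BF_q^2\}$, so the MDS property
holds. We can choose $\varphi_m$ so that
\begin{equation}
\label{eq:ruling}
\varphi_m[s,t]=\det(\pt{m},\pt{s})\,\pt{t}.
\end{equation}
Then node $t\in\BF_q$ has the edge $\{t,\infty\}$, which we orient toward
$\infty$. Node $\infty$ has the edge $\{\infty,0\}$, which we orient away from
$\infty$. So the code is ready.

\textbf{A round of repair.} Suppose that the code is ready and that node $l$
fails. We repair it in two steps.

{\em Step 1 (Chunk selection).} Choose $\varphi_l$ so that $\infty$ is a hub of
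$G_l$, and take an admissible orientation. If $\infty$ is not a tail, reverse
one edge through it. Each survivor sends the chunk at the head of its edge.

For this round, we name each survivor by its tail. There are $q$ survivors, so
exactly one point $w\in\BF_q$ is not a name. Node $\infty$ has a head
$p\in\BF_q$. All other heads are $\infty$, with at most one exception. If there
is an exception, we translate the coordinates so that it is the edge $0\to b$,
where $b\ne0$. We rescale the chunks so that every $u_i$ and $v_i$ has the form
$\pt{\cdot}$.

{\em Step 2 (Coefficient construction).} If there is no exceptional edge, put
$Q(t)=(t-w)^2$ and
\begin{equation}
\label{eq:coef1}
\begin{aligned}
\gamma_t&=\pt{t}/Q(t)\quad(t\in\BF_q\setminus\{w\}),\\
\gamma_\infty&=\pt{\infty},\qquad\eta_1=\pt{w},\qquad\eta_2=\pt{\infty}.
\end{aligned}
\end{equation}
Otherwise, choose $y\in\BF_q^*$ such that
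\[
Q(t)=t^2-(b+p)t+by
\]
has no root in $\BF_q\setminus\{y\}$. If $p=b$, we can take $y=b$. If $p\ne b$,
the map $t\mapsto(b+p)t-t^2$ takes the same value at $b$ and $p$, so it is not
onto. We then choose $y$ such that $by$ is outside its image, which forces
$y\ne0$. Put
\begin{equation}
\label{eq:coef2}
\begin{aligned}
\gamma_t&=\pt{t}/Q(t)\quad(t\in\BF_q\setminus\{0,y,w\}),\\
\gamma_y&=\pt{w}/Q(w)\quad(\textrm{if }y\ne w),\\
\gamma_0&=\pt{0}/y,\qquad\gamma_\infty=-\pt{y}/y,\\
\eta_1&=Q(w)\pt{0}-Q(0)\pt{w},\qquad\eta_2=\pt{0}.
\end{aligned}
\end{equation}
Here $\eta_1$ and $\eta_2$ are independent because $Q(0)w\ne0$. In both cases,
the new chunks are given by (\ref{eq:newchecks}).

The proof of correctness rests on one fact about conics.

\begin{lemma}
\label{lem:conic}
Let $K$ be the span of $[s_0,s_0]$ and a non-symmetric matrix. Then the matrices
$[s,s]$ with $s\ne s_0$ are pairwise independent modulo $K$.
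\end{lemma}

\begin{IEEEproof}
The only symmetric matrices in $K$ are the multiples of $[s_0,s_0]$. Any three
distinct matrices $[s,s]$ are independent, by the Vandermonde determinant.
\end{IEEEproof}

\begin{theorem}
\label{thm:construction}
An $(n,n-2)$-FMSR code exists over every field of size $q\ge n-1$. Its chunk
selection and coefficients can be computed deterministically with $O(q)$ field
operations per round.
\end{theorem}

\begin{IEEEproof}
We show that the code is ready after the repair. The $\gamma_i$ are pairwise
independent. By Lemma~\ref{lem:graph}, the MDS property holds, $G_l$ is
unchanged, and every repair graph has a hub. It remains to find an admissible
orientation of $G_m$ for each survivor $m$.

Write $Q(t)=t^2+Q_1t+Q_0$, and apply to the columns (\ref{eq:columns}) the
invertible linear map
\[
(z_0,z_1,g_0,g_1)\mapsto
\begin{pmatrix}g_0&g_1+z_0\\ g_1&z_1-Q_1g_1-Q_0g_0\end{pmatrix}.
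\]
It sends $(\pt{t},0)$ to $[t,\infty]$ for every $t$, and it sends
$(Q(s)\pt{\infty},\pt{s})$ to $[s,s]$ for $s\in\BF_q$. The image is symmetric if
and only if $z_0=0$.

\textbf{Part I: Coefficients (\ref{eq:coef1}).} Up to scaling, every survivor
$t$, including $t=\infty$, has the column $[t,t]$ and a non-symmetric column.
The new node has the column $[w,w]$. By Lemma~\ref{lem:conic}, the columns
$[s,s]$ give distinct tails in $G_m$.

\textbf{Part II: Coefficients (\ref{eq:coef2}).} The map above sends
$(y,by,1,0)$ to $[0,y]$ and $(-y,-py,1,y)$ to $[y,0]$. So, up to scaling, the
columns are as follows.
\[
\begin{array}{l|ll}
\textrm{node }t\in\BF_q\setminus\{0,y,w\}&[t,\infty]&[t,t]\\
\textrm{node }y\ (\textrm{if }y\ne w)&[y,\infty]&[w,w]\\
\textrm{node }0&[0,\infty]&[0,y]\\
\textrm{node }\infty&[\infty,\infty]&[y,0]
\end{array}
\]
The new node has the columns
\[
Q(w)[0,0]-Q(0)[w,w]\quad\textrm{and}\quad[0,0]-Q(0)[\infty,\infty].
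\]
Below, $\equiv$ denotes equality modulo the columns of node $m$.

{\em Case 1}: $m\in\BF_q\setminus\{y,w\}$. We can use (\ref{eq:ruling}). The
nodes in the four rows of the table have the edges $\{t,\infty\}$,
$\{w,\infty\}$, $\{y,\infty\}$, and $\{0,\infty\}$, whose finite ends are
distinct. Orient these edges toward $\infty$. Take a finite end of the edge of
the new node as its tail. If that point is already the tail of another edge,
reverse the other edge. The result is admissible.

{\em Case 2}: $m=\infty$. The second column of the new node is $\equiv[0,0]$.
For node 0 we have
\[
y[0,\infty]\equiv y[y,\infty]=[y,y]-[y,0]\equiv[y,y].
\]
The remaining nodes have the columns $[t,t]$ and $[w,w]$. By
Lemma~\ref{lem:conic} with $s_0=\infty$, these give distinct tails.

{\em Case 3}: $m=y\ne w$. The first column of the new node is
$\equiv Q(w)[0,0]$, and $Q(w)\ne0$. For node $\infty$ we have
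$[y,0]\equiv[y,y]$. For node 0 we have $[0,\infty]\equiv-y[\infty,\infty]$. The
remaining nodes have the columns $[t,t]$. By Lemma~\ref{lem:conic} with
$s_0=w$, these give distinct tails.

So the code is ready after every round. A round handles $O(q)$ vectors of length
at most four and finds $y$ by tabulating one quadratic. The proof above supplies
the orientation for the next round. This gives the stated cost.
\end{IEEEproof}

\section{Optimality}
\label{sec:optimality}

We now show that Theorem~\ref{thm:construction} cannot be improved. A
sphere-packing argument comes within one node, even for nonlinear codes.

\begin{lemma}
\label{lem:packing}
Let $k=n-2$, and let the chunks come from any alphabet of size $q\ge2$. Allow an
arbitrary initial encoding, and let the new node store an arbitrary function of
the $n-1$ downloaded chunks. If one round of repair preserves the MDS property,
then $n\le q+2$.
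\end{lemma}

\begin{IEEEproof}
Fix two survivors. The two chunks that they send, together with the contents of
the other $k-1$ survivors, determine the new node and hence the file. These are
$2k$ symbols, so they take each possible value exactly once. Thus any two
download vectors that differ only at the fixed survivors arise from two files
that agree on the other $k-1$ survivors. By the MDS property, they give
different contents for the new node. So the vectors in a Hamming ball of radius
one all give different contents, and $1+(n-1)(q-1)\le q^2$.
\end{IEEEproof}

The remaining length $n=q+2$ is the hard case. It is achievable if survivors may
encode. Each survivor can then change the basis of its two chunks and so choose
its tail freely, and Lemma~\ref{lem:graph} applies in every round. With uncoded
repair, we show that it is not achievable.

\begin{theorem}
\label{thm:converse}
Let $q\ge125$. A linear $(n,n-2)$-FMSR code over $\BF_q$ exists if and only if
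$n\le q+1$. For $n\ge q+2$, every linear scheme loses the MDS property on some
sequence of at most three failures.
\end{theorem}

In view of Theorem~\ref{thm:construction} and Lemma~\ref{lem:packing}, only
$n=q+2$ has to be excluded. We do this in the Appendix. Thus, for $q\ge125$,
uncoded repair costs exactly one node.

Some condition on $q$ is needed. In a well-known binary code with $n=4$, node
$i$ stores $x_i$ and $x_{i+1}+x_{i+2}$, with indices modulo 4. Any two nodes
determine the file, and node 0 is repaired from the stored chunks $x_1$, $x_2$,
and $x_0+x_1$.

\section{Evaluation}
\label{sec:evaluation}

We compare the proven guarantees; we report no experiments.
Table~\ref{tab:compare} lists the largest $n$ that each bound allows under
double-fault tolerance. By Theorem~\ref{thm:converse}, the last row is the true
maximum for linear codes.

\begin{table}[t]
\centering
\caption{Largest guaranteed number of nodes for $k=n-2$.}
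\label{tab:compare}
\renewcommand{\arraystretch}{1.4}
\begin{tabular}{l|c|c|c}
\hline
Source&Condition&GF($2^8$)&GF($2^{16}$)\\
\hline
\cite{HLS13}&$q$ large enough&--&--\\
\cite{GS26a}&$q>\binom{2n}{4}-\binom{2n-2}{2}$&5&18\\
\cite{GS26b}&$q\ge2\cdot3^{n-1}$&5&10\\
\cite{GH26}&$q>\binom{2n-2}{3}$&7&38\\
Theorem~\ref{thm:construction}&$q\ge n-1$&257&65537\\
\hline
\end{tabular}
\end{table}

For fixed $r\ge3$, bound (\ref{eq:gs}) is exponential in $n$ and bound
(\ref{eq:gh}) has order $n^{r^2-1}$, while Theorem~\ref{thm:general} has order
$n^{2r}$. If $r\to\infty$ and $r=o(n)$, the two earlier bounds need
$\Theta(n\log r)$ and $\Theta(r^2\log(n/r))$ bits per symbol.
Theorem~\ref{thm:general} needs $O(r\log n)$ bits, which is of lower order than
both. At a fixed rate $k/n$, it does not improve on (\ref{eq:gs}).

\section{Conclusions}
\label{sec:conclusions}

Double-fault tolerant FMSR codes with uncoded repair exist on $q+1$ nodes over
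every field $\BF_q$, with closed-form coefficients. For $q\ge125$, no linear
code is longer. For $r$-fault tolerance, a field of size $n^{O(r)}$ suffices.
Two questions remain open. The first is which fields with $q<125$ allow $q+2$
nodes. The second is whether, for $r\ge3$, a field of size linear in $n$
suffices, or at least a polynomial size whose degree does not depend on $r$.

\appendix

We prove Theorem~\ref{thm:converse}. Suppose that $n=q+2$, that $q\ge125$, and
that a linear scheme keeps the MDS property under every sequence of three
failures. Each repair graph has $q+1$ edges, so in an admissible orientation
{\em every vertex is a tail}. We turn this into conditions on a set of points in
the plane and derive a contradiction. We use $+$ and $-$ for the addition and
removal of elements in multisets.

\textbf{The first two rounds of repair.} Let any node fail. After its repair,
let a survivor $l$ fail whose $\gamma_l$ is a multiple of neither $\eta_1$ nor
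$\eta_2$. By Lemma~\ref{lem:graph}, exactly one edge of $G_l$ avoids the hub.
So, in suitable coordinates, the orientation that the scheme chooses consists of
the edges $0\to b$ with $b\in\BF_q^*$, $\infty\to p$, and $t\to\infty$ for
$t\in\BF_q^*$. We again name the survivors by their tails.

Consider the columns $(z_0,z_1,g_0,g_1)$ in (\ref{eq:columns}) after this second
repair. Choose the last two coordinates so that $\gamma_\infty=(-1,0)$ and
$\gamma_0=(0,-1)$, and replace $z_1$ by $h=z_1+pg_0+bg_1$. Up to scaling, the
columns become
\[
\begin{array}{l|ll}
\textrm{node }t\in\BF_q^*&(1,t,0,0)&(0,h_t,1,x_t)\\
\textrm{node }0&(1,0,0,0)&(1,0,0,-1)\\
\textrm{node }\infty&(0,1,0,0)&(1,0,-1,0)
\end{array}
\]
Here $h_t\ne p+bx_t$. Also, $x_t$ takes each value in $\BF_q^*$ once, because
the $\gamma_i$ are pairwise independent. The two columns of the new node have
the form $(0,pg_0+bg_1,g_0,g_1)$.

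Let $\SA$ be the set of the $q-1$ points $S_t=(x_t,h_t)$ in the affine plane. We
call $h_t$ the {\em height} of $S_t$. The line $L:h=p+bx$ contains no point of
$\SA$.

\textbf{The third round of repair.} If node $\infty$ fails, take
$\varphi=(z_0+g_0,\,g_1)$. No column in the table maps to the vertex $\infty$,
so a column of the new node must. Hence the new node has the columns $(0,b,0,1)$
and $(0,\hs,1,\xs)$ for some point $M=(\xs,\hs)$ of $L$.

If node 0 fails, take $\varphi=(g_0,h)$. The finite ends of the edges are $0$,
$\hs$, and the $h_t$. These $q+1$ values must cover $\BF_q$. So for some
$\hc\in\BF_q$,
\begin{equation}
\label{eq:heights}
\{h_t:t\in\BF_q^*\}=\BF_q+\{\hc\}-\{0,\hs\}.
\end{equation}

If node $t\in\BF_q^*$ fails, take $\varphi=(g_1-x_tg_0,\,h-tz_0-h_tg_0)$. The
first column of every other node in the table maps to $\infty$. The edge of the
new node joins $b$ to the slope of $S_tM$, and it supplies only one tail.
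Therefore:

\smallskip\noindent
(C) {\em Consider the $q-2$ slopes from $S_t$ to the other points of $\SA$,
together with $t$ and $(h_t-t)/x_t$. These $q$ values miss at most one element
of $\BF_q$. A missing element is $b$ or the slope of $S_tM$.}
\smallskip

In particular, the slopes at a point have at most one repetition. So no line
contains four points of $\SA$, and the collinear {\em triples} in $\SA$ are
pairwise disjoint.

\textbf{Plain points.} Call a point of $\SA$ {\em plain} if its height is
neither $\hs$ nor $\hc$. By (\ref{eq:heights}), at most two points are not
plain. Let $A=(x_A,h_A)=S_t$ be plain. No other point of $\SA\cup\{M\}$ has its
height, and $b,t\ne0$. So the value 0 in (C) must be $(h_t-t)/x_t$, that is,
$h_A=t$. The other values in (C) are nonzero, so
\begin{equation}
\label{eq:slopes}
\{\textrm{slopes at }A\}+\{h_A\}=\BF_q^*-\{\sigma_A\}+\{\delta_A\}
\end{equation}
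for some $\sigma_A,\delta_A\in\BF_q^*$, which are equal if nothing is missing.

The product of all elements of $\BF_q^*$ is $-1$. With (\ref{eq:heights}), this
gives the following products over $C\in\SA\setminus\{A\}$:
\[
\prod(x_C-x_A)=\frac1{x_A},\quad
\prod(h_C-h_A)=\frac{\hc-h_A}{h_A(\hs-h_A)}.
\]
Multiplying out both sides of (\ref{eq:slopes}) now yields
\begin{equation}
\label{eq:wilson}
\delta_A(\hs-h_A)+\sigma_Ax_A(\hc-h_A)=0.
\end{equation}
There are three kinds of plain points.
\begin{itemize}
\item
$A$ is {\em perfect} if $\sigma_A=\delta_A$. With $c=\hc-\hs$,
(\ref{eq:wilson}) becomes
\begin{equation}
\label{eq:perfect}
(x_A+1)(\hc-h_A)=c.
\end{equation}
If $c=0$, there is at most one perfect point.
\item
$A$ has {\em type I} if it is not perfect and $\sigma_A=b$.
\item
Otherwise $A$ has {\em type II}. Then $x_A\ne\xs$ and
\begin{equation}
\label{eq:typeII}
\sigma_A=\frac{h_A-\hs}{x_A-\xs},\qquad
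\delta_A=\frac{x_A(\hc-h_A)}{x_A-\xs}.
\end{equation}
\end{itemize}
A point of type I or II is {\em degenerate} if $\delta_A=h_A$. By
(\ref{eq:slopes}), perfect and degenerate points lie in no triple. Every other
plain point lies in a triple of slope $\delta_A$.

\textbf{A relation between pairs of points.} For a plain point $A$, define the
rational function
\[
\Phi_A(\lambda)=\frac{\lambda-\delta_A}{x_A(\lambda-h_A)(\lambda-\sigma_A)},
\]
taken in lowest terms. Let $A$ and $B$ be plain points whose line contains no
third point of $\SA$, and let $\mu\ne0$ be its slope. We claim that
\begin{equation}
\label{eq:segre}
\Phi_A(\mu)=-\Phi_B(\mu).
\end{equation}
By (\ref{eq:slopes}), the monic polynomial whose roots are the slopes at $A$ is
$(\lambda^{q-1}-1)x_A\Phi_A(\lambda)$. It has a simple root at $\mu$, so
$\Phi_A(\mu)$ is finite and nonzero, and the derivative there is
$-x_A\Phi_A(\mu)/\mu$. Put $\ell(x,h)=\mu(x-x_A)-(h-h_A)$. For
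$C\in\SA\setminus\{A,B\}$, the value $\ell(C)$ is $x_C-x_A$ times the difference
between $\mu$ and the slope of $AC$. Hence
\[
\prod_{C\in\SA\setminus\{A,B\}}\ell(C)=\frac{-\Phi_A(\mu)}{\mu(x_B-x_A)}.
\]
The function $\ell$ does not change when $A$ and $B$ are exchanged, which proves
(\ref{eq:segre}).

If both points have type II, then $(x_A-\xs)(\mu-\sigma_A)=-\ell(M)$ is nonzero
and is the same for $B$. So (\ref{eq:segre}) becomes
\begin{equation}
\label{eq:segreII}
\frac{(x_A-\xs)(\mu-\delta_A)}{x_A(\mu-h_A)}
=-\frac{(x_B-\xs)(\mu-\delta_B)}{x_B(\mu-h_B)},
\end{equation}
where common factors are again cancelled first.

\begin{lemma}
\label{lem:degenerate}
At most two degenerate points have type I. At most two have type II, unless $q$
is even and $\xs=\hc=0$.
\end{lemma}

\begin{IEEEproof}
For two degenerate points of type I, (\ref{eq:segre}) gives $x_A=-x_B$. For two
of type II, (\ref{eq:segreII}) says that the nonzero values $1-\xs/x_A$ and
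$1-\xs/x_B$ are opposite. With three such points, $q$ must be even and $\xs=0$.
Then $\delta_A=h_A$ and (\ref{eq:typeII}) give $\hc=0$.
\end{IEEEproof}

\begin{lemma}
\label{lem:triples}
Let $T$ be the number of triples that consist of plain points. Each of them
contains points of both types. If $q$ is odd then $T\le36$, and if $q$ is even
then $T\le4$.
\end{lemma}

\begin{IEEEproof}
On the line of such a triple, which has a slope $\mu\ne0$, all three points have
$\delta=\mu$. For type I, (\ref{eq:wilson}) is then an equation of degree
exactly two in $x$. The same holds for type II by (\ref{eq:typeII}). So both
types occur. Let $\SZ$ contain one point of type II from each of the $T$
triples. No line through two points of $\SZ$ contains a third point of $\SA$.

{\em Case 1}: $q$ is odd. For $A\in\SZ$, put $U=x-x_A$ and $V=h-h_A$, and define
\begin{align*}
f_A={}&x(x_A-\xs)(V-\delta_AU)(V-hU)\\
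&+x_A\bigl((x-\xs)V+x(h-\hc)U\bigr)(V-h_AU).
\end{align*}
This polynomial in $x,h$ has degree at most four. By (\ref{eq:typeII}) and
(\ref{eq:segreII}), it vanishes on $\SZ$. Its lowest-order part at $A$ is the
nonzero form
\begin{equation}
\label{eq:cone}
2x_A(x_A-\xs)(V-\delta_AU)(V-h_AU).
\end{equation}
Fix one $f_A$, and let $\psi$ be an irreducible factor of it of degree $e$ over
the algebraic closure of $\BF_q$. It suffices to show that $\psi$ vanishes at no
more than $9e$ points of $\SZ$. This is clear if $e=1$. If $\psi$ does not
divide $f_B$ for some $B\in\SZ$, then B\'ezout's theorem gives at most $4e$
points.

So let $e\ge2$, and let $\psi$ divide every $f_B$. At a point $B\in\SZ$ with
$\psi(B)=0$, the linear part of $\psi$ is zero or divides the form
(\ref{eq:cone}) for $B$. It therefore vanishes in the direction $(1,h_B)$ or
$(1,\delta_B)$. Writing $\psi_x,\psi_h$ for the partial derivatives, we see that
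$B$ is a zero of one of
\[
D_1=\psi_x+h\psi_h,\qquad D_2=(x-\xs)\psi_x-x(h-\hc)\psi_h.
\]
If $\psi$ divides neither, B\'ezout's theorem gives at most $e^2+e(e+1)\le9e$
points, as required.

Suppose that $D_1=\kappa\psi$. By degrees, $\kappa$ is a constant. Write
$\psi=\sum_ia_i(x)h^i$, so that $a_i'=(\kappa-i)a_i$. Whenever $a_i\ne0$, this
forces $a_i'=0$ and $i=\kappa$ in the field. Irreducibility gives $a_0\ne0$, so
$\kappa=0$ and $\psi_x=\psi_h=0$.

Suppose instead that $D_2=\kappa\psi$. Comparing degrees in $h$ shows that
$\kappa$ is a polynomial in $x$. Write $\psi=\sum_ia_i(x)(h-\hc)^i$, so that
$(x-\xs)a_i'=(\kappa+ix)a_i$. Whenever $a_i\ne0$, the polynomial $\kappa+ix$
must be constant. Again $a_0\ne0$, so $\kappa$ is constant and $\psi_h=0$. Then
$(x-\xs)\psi_x=\kappa\psi$. As $x-\xs$ does not divide $\psi$, we get
$\kappa=0$ and $\psi_x=0$.

In either case both partial derivatives vanish. So $\psi$ is a perfect power,
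with the characteristic as exponent. This contradicts irreducibility.

{\em Case 2}: $q$ is even. Suppose that $T\ge5$, and put $y_A=h_A(1+x_A)$. For
distinct $A,B\in\SZ$, substitute (\ref{eq:typeII}) into (\ref{eq:segreII}),
clear denominators, and use $\mu(x_A+x_B)=h_A+h_B$. Dividing by $\mu$, we obtain
\[
\xs(y_A+y_B)=\hc x_Ax_B(x_A+x_B).
\]
Summing over the three pairs among distinct $A,B,C\in\SZ$ gives
$\hc(x_A+x_B)(x_B+x_C)(x_A+x_C)=0$, so $\hc=0$. The points of $\SZ$ are not
degenerate, so $\xs\ne0$ by (\ref{eq:typeII}). Hence all $y_A$ have a common
value $y$. Put $Y=(0,y)$ and $Y'=(\xs,y)$. If $\ell$ is the function above for a
line of slope $\mu$ through $A\in\SZ$, then
\begin{align*}
\ell(Y)&=x_A(\mu+h_A),\\
\ell(Y')&=(x_A+\xs)(\mu+\delta_A),\\
\ell(M)&=(x_A+\xs)(\mu+\sigma_A).
\end{align*}
Thus $\Phi_A(\mu)=\ell(Y')/(\ell(Y)\ell(M))$.

Now let $B$ be a point of type I in one of the $T$ triples, and let
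$\ell_\mu(x,h)=\mu(x+x_B)+h+h_B$. Apply (\ref{eq:segre}) to $B$ and the points
of $\SZ$ in four other triples. It shows that
\[
(\mu+\delta_B)\,\ell_\mu(Y)\,\ell_\mu(M)
=x_B(\mu+h_B)(\mu+b)\,\ell_\mu(Y')
\]
for four distinct values of $\mu$. Both sides have degree at most three in
$\mu$, so they are equal for all $\mu$. Take $\mu=b$. We have $\delta_B\ne b$,
and $\ell_b(M)\ne0$ because $B\notin L$. So $B$ lies on the line of slope $b$
through $Y$. There are at least five such points $B$, but $b$ is not a slope at
any of them. This is a contradiction.
\end{IEEEproof}

\textbf{The contradiction.} At most six points are not plain or share a triple
with a point that is not plain. Every other point is perfect, is degenerate, or
lies in one of the $T$ triples.

{\em Case 1}: $q$ is odd. We show that there are at most three perfect points.
We may assume that $c\ne0$. Write a perfect point as $(X-1,\hc-c/X)$, using
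(\ref{eq:perfect}). Two such points have slope $\mu=c/(X_AX_B)$, and
(\ref{eq:segre}) reads
\[
x_A(\mu-h_A)+x_B(\mu-h_B)=0.
\]
For fixed $A$, multiplying by $X_B$ gives a polynomial equation in $X_B$ of
degree at most two, with constant term $-2c/X_A\ne0$. So there are at most two
choices of $B$. By Lemmas~\ref{lem:degenerate} and~\ref{lem:triples},
\[
q-1=|\SA|\le6+3+4+3\cdot36=121,
\]
which is false.

{\em Case 2}: $q$ is even and $(\xs,\hc)\ne(0,0)$. At most $6+4+12$ points are
not perfect. So at least $q-23$ points of $\SA$ have the form $(1+X,\hc+c/X)$,
and $c\ne0$. From any other point of $\SA$, the slopes to them take at least
$q-24>q/2$ values.

Let $(1,\hc+\epsilon)$ be the point of $\SA$ with $x=1$. Its slopes to the
perfect points are $c\xi^2+\epsilon\xi$, where $\xi=1/X$. If $\epsilon\ne0$,
this additive map takes only $q/2$ values. So this point is $S_t=(1,\hc)$ for
some $t$.

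Since $b\ne0$ and $\hs\ne\hc$, the value 0 cannot be missing in (C) at $S_t$.
So either another point of $\SA$ has height $\hc$, or $\hc=t\ne0$. In the latter
case, (\ref{eq:heights}) shows that another point has height $\hc$ as well.
Write this point as $(1+X',\hc)$, where $X'\ne0$. Its slopes to the perfect
points are $c/(X^2+X'X)$, and these take at most $q/2$ values. This is a
contradiction.

{\em Case 3}: $q$ is even and $\xs=\hc=0$. By (\ref{eq:typeII}), every point of
type II is degenerate, so $T=0$. Call a point {\em good} if it is perfect or has
type II. At most $6+2$ points of $\SA$ are not good. For a perfect point $A$,
(\ref{eq:perfect}) shows that $AM$ has slope $h_A$. For a point of type II, $AM$
has slope $\sigma_A$. So by (\ref{eq:slopes}), every line of slope in $\BF_q^*$
through a good point contains exactly two points of $\SA\cup\{M\}$.

The set $\SA\cup\{M\}$ has $q$ points. It has exactly one on each vertical line,
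one on each horizontal line by (\ref{eq:heights}), and one on $L$. As $q$ is
even, each of the $q-1$ points of $L\setminus\{M\}$ lies on a fourth line that
contains an odd number of its points. These $q-1$ lines are distinct and have
slopes in $\BF_q^*$. They contain neither $M$ nor a good point.

At any point of $\SA$, the $q-2$ slopes are nonzero and have at most one
repetition. So at most three lines of slope in $\BF_q^*$ through that point
contain an odd number of points of $\SA$. Hence $q-1\le3\cdot8$, which is false.

All cases are impossible, and Theorem~\ref{thm:converse} follows.
$\hfill\blacksquare$

\end{document}
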